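\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}

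\begin{document}

\title[Fourier-Mukai transform of a general stable sheaf]
{A short proof of Yoshioka's theorem on Fourier-Mukai transforms of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We fix a complex abelian surface $X$ with a polarization $H$, and write $\D(X)$ for its bounded derived category. The Mukai vector of $E\in\D(X)$ is $v(E):=(\rk E,c_1(E),\chi(E))$. It lies in the lattice $\Z\oplus\NS(X)\oplus\Z$, whose pairing
\begin{equation}
\langle (r,c,a),(r',c',a')\rangle:=(c,c')-ra'-r'a
\end{equation}
has signature $(2,\rk\NS(X))$ and satisfies $\chi(E,F)=-\langle v(E),v(F)\rangle$. A vector $v=(r,c,a)$ with $\langle v^2\rangle>0$ is \emph{positive} if $r>0$, or if $r=0$ and $(c,H)>0$. Exactly one of $\pm v$ is positive.

Stability means Gieseker stability of pure sheaves, and $M_H(v)\subset\overline{M}_H(v)$ are the moduli spaces of stable and of semi-stable sheaves. When $v$ is primitive, the only property we require of a \emph{general} polarization is that $M_H(v)=\overline{M}_H(v)$.

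Let $Y$ be a second abelian surface. We write $\Phi^{\mathbf E}_{Y\to X}:\D(Y)\to\D(X)$ for the integral functor with kernel $\mathbf E\in\D(Y\times X)$, $\Psi^{\mathbf E}_{Y\to X}$ for its action on Mukai vectors, and $F^\vee$ for the derived dual of $F$.

\begin{defn}
A \emph{Fourier-Mukai transform} is an integral functor which is an equivalence, or the composite of such a functor with $F\mapsto F^\vee$.
\end{defn}

These functors preserve the pairing, and they are closed under composition by Grothendieck duality. The purpose of this note is to give a short proof of the following theorem of Yoshioka \cite[Thm.~1.1]{Y2}.

\begin{thm}\label{thm:main}
Let $\Phi^{\mathbf E}_{Y\to X}$ be an equivalence. Let $w$ be a positive primitive Mukai vector on $Y$ with $\langle w^2\rangle>0$, and let $v$ be the positive one of $\pm\Psi^{\mathbf E}_{Y\to X}(w)$. Suppose that the polarizations $H'$ of $Y$ and $H$ of $X$ are general for $w$ and $v$ respectively. Then there are an autoequivalence $\Phi^{\mathbf F}_{X\to X}$ and a dense open subset $U\subset M_{H'}(w)$ such that, putting
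\[
F:=\Phi^{\mathbf F}_{X\to X}\circ\Phi^{\mathbf E}_{Y\to X}(E),
\]
we have either $F\in M_H(v)$ for all $E\in U$, or $F^\vee\in M_H(v)$ for all $E\in U$. The resulting map $M_{H'}(w)\dashrightarrow M_H(v)$ is birational.
\end{thm}

The main difficulty is to describe the transform of a general $E$ when it is not a stable sheaf. In \cite{Y2} this is done by counting parameters. The count uses a parameter space of $2$-extensions, the stacks of Harder-Narasimhan filtrations and the dimension of punctual quot-schemes, and the case of an unstable sheaf is taken from \cite[Thm.~4.14]{Y1}. Minamide, Yanagida and Yoshioka gave a second proof, valid over any field \cite[Thm.~4.4.1]{MYY}. It uses Bridgeland's stability conditions, their large volume limit, and estimates for the terms of a wall-crossing formula.

We need none of these tools. The parameter count is replaced by the observation that the symplectic form of the moduli space is the sum of the $2$-forms attached to the stable factors of the transform, so that its rank is at most the sum of their ranks (Lemma~\ref{lem:rank}). Complexes and unstable sheaves are then described by a single argument (Theorem~\ref{thm:factors}).

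Two ideas are retained from \cite{Y1,Y2}: bounding the number of factors by the Albanese variety, and the contravariant transform of Lemma~\ref{lem:exchange}. Yoshioka attributes the idea of correcting by an autoequivalence to Bridgeland. The comparison of ranks of $2$-forms goes back to Mumford \cite{Mum}, and O'Grady \cite[sect.~2.1]{OG} applied it to Chern classes of sheaves on $K3$ surfaces. Lemma~\ref{lem:mukai} is a form of Mukai's lemma \cite[Cor.~2.8]{Mu3}. Its use on abelian surfaces as in Lemma~\ref{lem:semirigid} is standard (see \cite[sect.~15]{Br}, \cite[sect.~2]{La}).

\section{Preliminaries}

We put $e(F):=\dim\Ext^1(F,F)$. A stable sheaf $E$ has $e(E)=\langle v(E)^2\rangle+2$.

\subsection{Moduli spaces of stable sheaves}

We shall use the following known results, which are also used in \cite{Y2}.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{Mu2}, \cite[Thm.~0.1]{Y1})} Let $v$ be positive and primitive with $\langle v^2\rangle>0$, and let $H$ be general. Then $M_H(v)$ is a non-empty, smooth, irreducible projective variety of dimension $\langle v^2\rangle+2$, and $\dim\Alb(M_H(v))=4$.
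\item \textup{(\cite{Mu3}, \cite{Or}, \cite{BM})} Suppose that $\langle u^2\rangle=0$, that $M_H(u)=\overline{M}_H(u)\ne\emptyset$, and that $\langle u,u'\rangle=\pm1$ for some Mukai vector $u'$. Then $Z:=M_H(u)$ is an abelian surface with a universal family, which defines an equivalence $\D(Z)\to\D(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{Y1} a vector of rank $0$ is assumed to have $\chi\neq0$; this can be arranged by tensoring with $H$. Of the statement on the Albanese variety we need only the inequality $\le4$, which does not depend on any preservation of stability. Indeed, by Markman's formula for the diagonal \cite[Cor.~2 and sect.~3]{Ma}, $H^1(M_H(v),\mathbb Q)$ is a quotient of the $8$-dimensional space $H^{odd}(X,\mathbb Q)$.
\end{rem}

\subsection{Harder-Narasimhan factors of a complex}

For non-zero sheaves we write $A\succ B$ if $\dim A<\dim B$, or if the dimensions agree and $A$ has the larger reduced Hilbert polynomial. If $A$ is semi-stable, then its non-zero subsheaves are $\preceq A$ and its non-zero quotients are $\succeq A$.

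Let $0\ne F\in\D(X)$. We filter $F$ by its truncations, each cohomology sheaf by the dimension of supports, and each pure piece by its Harder-Narasimhan filtration. This gives morphisms
\begin{equation}\label{eq:HN}
0=F_0\to F_1\to\cdots\to F_s=F
\end{equation}
with cones $G_i=A_i[-d_i]$. Here the $A_i$ are non-zero semi-stable sheaves, $d_i\le d_{i+1}$, and $A_i\succ A_{i+1}$ whenever $d_i=d_{i+1}$. The $G_i$ are determined by $F$, and
\begin{equation}\label{eq:vanish}
\Hom(G_i,G_j)=0\qquad(i<j).
\end{equation}
We call the $G_i$ the \emph{HN factors} of $F$, and we say that $G_i$ lies in degree $d_i$. The \emph{stable factors} of $G_i$ are the Jordan-H\"older factors of $A_i$, counted with multiplicity.

\subsection{Kodaira-Spencer map}\label{subsect:KS}

A \emph{family} over a smooth variety $S$ is an object $\cF\in\D(S\times X)$. Its derived fibre at $t\in S$ is denoted by $\cF_t$. The functor $\Phi^{\cF}_{S\to X}$ induces the Kodaira-Spencer map
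\[
\kappa_{\cF}:T_tS=\Ext^1(\C_t,\C_t)\to\Ext^1(\cF_t,\cF_t),
\]
which is, up to sign, contraction with the Atiyah class of $\cF$. It has the following standard properties (cf.\ \cite[sect.~4.5, 10.1, 10.3]{HL}).
\begin{enumerate}
\item[(a)] For fixed $\tau\in T_tS$, the classes $\kappa_{\cF}(\tau)$ commute with morphisms of families. If a Fourier-Mukai transform is applied to $\cF$, then $\kappa_{\cF}$ is composed, up to sign, with the induced isomorphism of $\Ext^1$ groups.
\item[(b)] The differential of $t\mapsto\det\cF_t$ is $\tr\circ\kappa_{\cF}$.
\item[(c)] Up to a non-zero universal constant, the $2$-form
\[
\omega_{\cF}(\tau,\tau'):=\tr\bigl(\kappa_{\cF}(\tau)\circ\kappa_{\cF}(\tau')\bigr)\in H^2(\cO_X)\cong\C
\]
is the image of $\ch_2(\cF)\in H^2(\Omega^2_{S\times X})$ in $H^0(\Omega^2_S)\otimes H^2(\cO_X)$. Thus it depends additively on the class $[\cF]\in K(S\times X)$.
\end{enumerate}

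\begin{lem}\label{lem:rank}
Suppose that $\kappa_{\cF}$ is surjective at $t$ and that $[\cF]=\sum_j\pm[\cU_j]$ for some families $\cU_j$. Then $e(\cF_t)\le\sum_je(\cU_{j,t})$.
\end{lem}

\begin{proof}
By Serre duality, $\omega_{\cF}$ has rank $e(\cF_t)$ at $t$. By (c) it equals $\sum_j\pm\omega_{\cU_j}$. The form $\omega_{\cU_j}$ is pulled back from $\Ext^1(\cU_{j,t},\cU_{j,t})$, so its rank is at most $e(\cU_{j,t})$.
\end{proof}

\begin{lem}\label{lem:mukai}
Let $G_1,\dots,G_s$ be the HN factors of $F$.
\begin{enumerate}
\item $\sum_ie(G_i)\le e(F)$.
\item Suppose that \eqref{eq:HN} is the fibre at $t$ of a sequence of families $0=\cF_0\to\cdots\to\cF_s=\cF$ with cones $\cG_i$. If $\kappa_{\cF}$ is surjective on a subspace $V\subset T_tS$, then so is
\[
(\kappa_{\cG_i})_i:V\to\bigoplus_i\Ext^1(G_i,G_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $s$. Put $A:=F_{s-1}$ and $B:=G_s$, and consider the triangle $A\xrightarrow{\iota}F\xrightarrow{p}B\to A[1]$. We have $\Hom(A,B)=0$ by \eqref{eq:vanish}, and so $\Ext^2(B,A)=0$ by Serre duality. Say that $\xi\in\Ext^1(F,F)$ \emph{induces} a pair
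\[
(\alpha,\beta)\in W:=\Ext^1(A,A)\oplus\Ext^1(B,B)
\]
if $\xi\iota=\iota\alpha$ and $p\xi=\beta p$.

Every pair is induced by some $\xi$. Indeed, the square formed by $\beta$, $\alpha[1]$ and the connecting morphisms commutes because $\Ext^2(B,A)=0$, so it extends to a morphism of triangles. Moreover a given $\xi$ induces at most one pair, because the kernels of $\alpha\mapsto\iota\alpha$ and $\beta\mapsto\beta p$ are quotients of $\Hom(A,B)$. Hence $W$ is a subquotient of $\Ext^1(F,F)$, and (1) follows.

In (2), $\kappa_{\cF}(\tau)$ induces $(\kappa_{\cF_{s-1}}(\tau),\kappa_{\cG_s}(\tau))$ by (a). So $V$ maps onto $W$. Therefore $\kappa_{\cG_s}$ is surjective on $V$, and the induction hypothesis applies to $\cF_{s-1}$ and the subspace $V\cap\ker\kappa_{\cG_s}$.
\end{proof}

\subsection{Albanese map}

Let $\widehat X$ be the dual surface, $\mathbf P$ the Poincar\'e bundle, and $\widehat F:=\Phi^{\mathbf P}_{X\to\widehat X}(F)$. We put
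\[
\mathfrak a(F):=(\det F,\det\widehat F)\in\Pic(X)\times\Pic(\widehat X).
\]
By (a) and (b), the differential of $t\mapsto\mathfrak a(\cF_t)$ is $\Tr_{\cF_t}\circ\kappa_{\cF}$, where
\[
\Tr_F:\Ext^1(F,F)\to H^1(\cO_X)\oplus H^1(\cO_{\widehat X}),\qquad\xi\mapsto(\tr\xi,\tr\widehat\xi\,).
\]
The next lemma is a version of \cite[Lem.~4.3, Prop.~4.4]{Y1}. We include a proof.

\begin{lem}\label{lem:trace}
If $v(F)\ne0$, then $\Tr_F$ has rank at least $2$, and in particular $e(F)\ge2$. If $\langle v(F)^2\rangle\ne0$, then $\Tr_F$ has rank $4$.
\end{lem}

\begin{proof}
Write $v(F)=(r,c,a)$. Then $v(\widehat F)=(a,\hat c,r)$, where $c\mapsto\hat c$ is an isomorphism $\NS(X)\to\NS(\widehat X)$ \cite[Prop.~1.17]{Mu4}. Let $\phi_c:X\to\widehat X$ and $\phi_{\hat c}:\widehat X\to X$ be the associated homomorphisms. Since $F\mapsto\widehat F$ exchanges translations and twists \cite[(3.1)]{Mu1}, we have
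\begin{equation}\label{eq:orbit}
\mathfrak a(T_x^*F\otimes\mathbf P_y)-\mathfrak a(F)=\bigl(\phi_c(x)+ry,\ \phi_{\hat c}(y)-ax\bigr)
\end{equation}
for $(x,y)\in X\times\widehat X$. The differential of this homomorphism factors through $\Tr_F$. It has rank at least $2$ if $r\ne0$ or $a\neq0$. The same holds if $r=a=0$, as $\phi_c$ and $\phi_{\hat c}$ are then both non-zero.

Applying \eqref{eq:orbit} to a line bundle of class $c$ with $y=-\phi_c(x)$, we find $\phi_{\hat c}\phi_c=-(c^2)/2$. Now let $\langle v(F)^2\rangle\ne0$, and let the tangent vector $(x,y)$ be killed by the differential of \eqref{eq:orbit}. Applying $\phi_{\hat c}$ to the first component gives $(ra-(c^2)/2)x=0$, so $x=0$. Then $ry=0$ and $\phi_{\hat c}(y)=0$. Either $r\neq0$, or $(c^2)\ne0$ and $\phi_{\hat c}$ is an isogeny. Hence $y=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The factors of the transform of a general stable sheaf}

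Put $M:=M_{H'}(w)$. We call a Fourier-Mukai transform $\Theta$ from $Y$ to $X$ \emph{admissible} if it sends $w$ to $\pm v$. For example, $\Phi^{\mathbf E}_{Y\to X}$ is admissible. For such a $\Theta$ and for $E\in M$, the object $F=\Theta(E)$ satisfies $\Hom(F,F)=\C$ and $e(F)=\langle v^2\rangle+2$. Our aim is to find an admissible $\Theta$ for which $F$ is a semi-stable sheaf when $E$ is general.

\begin{thm}\label{thm:factors}
Let $\Theta$ be admissible. For $E$ in a dense open subset of $M$, the HN factors $G_1,\dots,G_s$ of $\Theta(E)$ have constant number, degrees and Mukai vectors, and $s\le2$. If $s=2$, then $v(G_i)=n_iu_i$, where $n_i$ is the number of stable factors of $G_i$, the vector $u_i$ is primitive, and
\[
\langle u_1^2\rangle=\langle u_2^2\rangle=0,\qquad\langle u_1,u_2\rangle=1,\qquad\min(n_1,n_2)=1.
\]
\end{thm}

\begin{proof}
Choose an \'etale morphism $S\to M$, with $S$ irreducible, over which there is a universal sheaf $\cE$. Applying $\Theta$ to $\cE$ gives a family $\cF$ with $\cF_t=\Theta(\cE_t)$. By (a), $\kappa_{\cF}$ is bijective at every point.

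Over the algebraic closure of $\C(S)$, take the filtration \eqref{eq:HN} of $\cF$ and Jordan-H\"older filtrations of its factors. They are defined over a finite extension of $\C(S)$. So, after replacing $S$ by an irreducible \'etale cover of an open subset, we may assume that they are defined over $S$. By generic flatness and openness of stability, we may also assume that they restrict to filtrations of the same kind on every fibre. Let $\cG_i$ be the families of HN factors and $\cU_j$ the families of stable factors. The image of $S$ will be the required open subset of $M$. We fix $t\in S$ and write $G_i:=\cG_{i,t}$.

The morphism
\[
f:S\to\bigl(\Pic(X)\times\Pic(\widehat X)\bigr)^s,\qquad t\mapsto(\mathfrak a(\cG_{i,t}))_i,
\]
is constant on the fibres of $S\to M$, since HN factors are unique. It therefore descends to a rational map from $M$ to a translate of an abelian variety, and so factors through $\Alb(M)$. On the other hand $df=(\Tr_{G_i}\circ\kappa_{\cG_i})_i$. By Lemma~\ref{lem:mukai}~(2) and Theorem~\ref{thm:known}~(1),
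\[
\sum_{i=1}^s\rk\Tr_{G_i}=\rk df\le4.
\]
Lemma~\ref{lem:trace} now shows that $s\le2$, and that both $v(G_i)$ are isotropic if $s=2$.

Let $s=2$, and write $v(G_i)=n_iu_i$ with $n_i>0$ and $u_i$ primitive. Then $\langle v^2\rangle=2n_1n_2\langle u_1,u_2\rangle$, so $\langle u_1,u_2\rangle\ge1$. By Lemma~\ref{lem:isotropic} of the Appendix, $G_i$ has $k_i\le n_i$ stable factors, each of which is isotropic and hence has $e=2$. Lemma~\ref{lem:rank} applied to $[\cF]=\sum_j\pm[\cU_j]$ gives
\[
2n_1n_2\langle u_1,u_2\rangle+2\le2(k_1+k_2),
\]
that is,
\[
n_1n_2\bigl(\langle u_1,u_2\rangle-1\bigr)+(n_1-1)(n_2-1)+(n_1-k_1)+(n_2-k_2)\le0.
\]
The four terms are non-negative, so they all vanish.
\end{proof}

When $s=2$, the two factors can be exchanged. The model is the duality between the ideal sheaf of a finite set of points and its derived dual.

\begin{lem}\label{lem:exchange}
Suppose that $s=2$ in Theorem~\ref{thm:factors}. There is a contravariant Fourier-Mukai transform $R$ from $X$ to $X$, independent of $E$, such that $R(G_i)$ is a shifted semi-stable sheaf with the same degree and Mukai vector as $G_i$. In particular $R\Theta$ is admissible, and there is a non-split triangle
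\begin{equation}\label{eq:exchange}
R(G_2)\to R\Theta(E)\to R(G_1)\to R(G_2)[1].
\end{equation}
\end{lem}

\begin{proof}
Name the two factors $G$ and $G'$, so that $G'$ has only one stable factor, and let $d$ be the degree in which $G$ lies. By Lemma~\ref{lem:isotropic}, the stable factors of $G$ belong to a single space $Z:=M_H(u)=\overline{M}_H(u)$, where $u$ is one of $(-1)^du_1$, $(-1)^du_2$. By Theorem~\ref{thm:known}~(2), $Z$ is an abelian surface, and there is an equivalence $\Phi:\D(X)\to\D(Z)$ with
\[
\Phi(U_z[-d])=\C_z[-1],
\]
where $U_z$ is the sheaf corresponding to $z\in Z$. Hence $\Phi(G)=N[-1]$ for a $0$-dimensional sheaf $N$.

The object $\Phi(G')$ has rank $\langle(0,0,-1),v(\Phi(G'))\rangle=\langle u_1,u_2\rangle=1$, and it has $e=2$. By Lemma~\ref{lem:semirigid}, $\Phi(G')=L[k]$ for a torsion free sheaf $L$ of rank $1$. As $v(L)$ is isotropic, $L$ is a line bundle. Since $\Theta(E)$ is indecomposable, the connecting morphism $G_2\to G_1[1]$ is non-zero. So one of the Serre dual spaces
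\[
\Hom(L[k],N)=H^{-k}(Z,L^\vee\otimes N),\qquad\Hom(N[-1],L[k+1])
\]
is non-zero, and therefore $k=0$.

The class $c_1(L)$ does not depend on $E$. We fix a line bundle $L_0$ of this class and define
\[
R(F):=\Phi^{-1}\bigl(\Phi(F)^\vee\otimes L_0^{\otimes2}\bigr).
\]
Then $\Phi R(G)=N'[-1]$, where $N':=\mathcal{E}xt^2(N,L_0^{\otimes2})$ is $0$-dimensional of the same length as $N$. So $R(G)$ is an iterated extension of objects $U_z[-d]$, and it has the required properties.

Next, $\Phi R(G')=L^\vee\otimes L_0^{\otimes2}$ lies in the same component of $\Pic(Z)$ as $L$. For every $L'$ in this component, $\Phi^{-1}(L')$ is a shifted semi-stable sheaf by Lemma~\ref{lem:semirigid}. Being concentrated in a given degree is an open condition in a family, so by connectedness the degree is independent of $L'$. This proves the claim for $G'$.

Finally, \eqref{eq:exchange} is the image under $R$ of the triangle $G_1\to\Theta(E)\to G_2$. It does not split because $R\Theta(E)$ is indecomposable.
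\end{proof}

In what follows we replace $\Theta$ by $R\Theta$ repeatedly. At each step we take $E$ in the intersection of the open sets which Theorem~\ref{thm:factors} gives for $\Theta$ and for $R\Theta$.

\subsection{Reduction to the case of a sheaf}

Suppose that $F=\Theta(E)$ is not a shifted sheaf. Then $s=2$, and after shifting $\Theta$ we have $G_1=A$ and $G_2=B[-d]$, with $A,B$ semi-stable sheaves and $d\ge1$. The connecting morphism is a non-zero element of $\Ext^{d+1}(B,A)$, so $d=1$.

Write $R(G_1)=A'$ and $R(G_2)=B'[-1]$. By \eqref{eq:exchange}, $R(F)$ is a two-term complex $A'\xrightarrow{g}B'$ in degrees $0$ and $1$, with $g\ne0$. The sheaf $B'$ is pure and $v(B')=v(B)$. Hence $H^1(R(F))=\coker g$ either has smaller dimension than $H^1(F)=B$, or has the same dimension and smaller multiplicity.

If $R(F)$ is still not a shifted sheaf, its HN factors are $\ker g$ and $(\coker g)[-1]$, and we repeat the step. This can happen only finitely many times. So there is an admissible $\Theta$ for which $F=\Theta(E)$ is a sheaf for general $E$. Then $v(F)=v$, because $v$ is positive.

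\subsection{Proof of Theorem \ref{thm:main} (the case of a sheaf)}

Write $v=(r,c,a)$. For a sheaf $C$ with $\dim C\le\dim F$, put $m(C):=\rk C$ if $r>0$, and $m(C):=(c_1(C),H)$ if $r=0$. We consider the polynomial in $n$
\[
\delta(C):=m(F)\,\chi(C(nH))-m(C)\,\chi(F(nH)),
\]
and order polynomials by their values for $n\gg0$. The function $\delta$ is linear in $v(C)$. For $C\ne0$, it is positive if $C\succ F$ and negative if $C\prec F$.

Suppose that $F$ is not semi-stable. Its HN factors are then two sheaves $A$ and $B$ with $A\succ F\succ B$, and \eqref{eq:exchange} is a non-split exact sequence of sheaves
\[
0\to B'\to R(F)\to A'\to0.
\]
Here $A'$ and $B'$ are semi-stable, $v(A')=v(A)$ and $v(B')=v(B)$. Thus $\delta$ is positive on non-zero quotients of $A'$ and negative on non-zero subsheaves of $B'$.

If $R(F)$ is not semi-stable either, let $A^+\subset R(F)$ be its first HN factor. Let $K\subset B'$ be the kernel and $Q$ the cokernel of $A^+\to A'$. They are not both zero, since the sequence does not split. Therefore
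\begin{equation}\label{eq:descent}
0<\delta(A^+)=\delta(A)+\delta(K)-\delta(Q)<\delta(A).
\end{equation}

This descent cannot continue indefinitely. If $r=0$, then $\delta(A)$ is a positive integer. If $r>0$, then $\delta(A)$ has degree at most $1$, and the coefficient of $n$ is $\langle v(A),\eta\rangle$, where $\eta:=(0,rH,(c,H))$. By \eqref{eq:descent} this coefficient stays between $0$ and its initial value. Moreover Theorem~\ref{thm:factors} gives
\[
\langle v(A)^2\rangle=0,\qquad\langle v(A),v\rangle=\langle v^2\rangle/2
\]
at every step. The vectors $v$ and $\eta$ are orthogonal and have positive squares, so their orthogonal complement is negative definite. Hence only finitely many vectors $v(A)$ can occur, and by \eqref{eq:descent} none occurs twice.

We thus reach an admissible $\Theta$ such that $\Theta(E)$ is a semi-stable sheaf with Mukai vector $v$ for all $E$ in a dense open subset $U\subset M$. It is stable because $H$ is general. We take
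\[
\Phi^{\mathbf F}_{X\to X}:=\Theta\circ(\Phi^{\mathbf E}_{Y\to X})^{-1}
\quad\text{or}\quad
\Phi^{\mathbf F}_{X\to X}:=(\;\cdot\;)^\vee\circ\Theta\circ(\Phi^{\mathbf E}_{Y\to X})^{-1},
\]
according as $\Theta$ is covariant or contravariant. The morphism $U\to M_H(v)$, $E\mapsto\Theta(E)$, is injective. Both varieties are irreducible of dimension $\langle v^2\rangle+2$, so it is birational.
\qed

\section{Appendix}

\subsection{Isotropic Mukai vectors}

We prove the two facts on semi-homogeneous sheaves that were used above. Both are well known, and the proofs rely only on Lemmas~\ref{lem:mukai} and~\ref{lem:trace}.

\begin{lem}\label{lem:isotropic}
Let $A$ be a semi-stable sheaf with $v(A)=nu$, where $n>0$ and $u$ is primitive and isotropic. Then the Mukai vector of each stable factor of $A$ is a positive integral multiple of $u$. In particular $A$ has at most $n$ stable factors, and if it has $n$, they all lie in $M_H(u)$. Moreover $M_H(u)=\overline{M}_H(u)$.
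\end{lem}

\begin{proof}
Let $U_1,\dots,U_k$ be the stable factors. The number $\langle v(U_i),v(U_j)\rangle$ equals $\dim\Ext^1(U_i,U_j)$ if $U_i\not\cong U_j$, and it equals $e(U_i)-2$ otherwise. By Lemma~\ref{lem:trace} all these numbers are non-negative. Their sum is $\langle v(A)^2\rangle=0$, so they vanish.

Since $U_i$ and $A$ have proportional Hilbert polynomials, there is a rational number $\lambda>0$ such that $v(U_i)-\lambda v(A)=(0,D,0)$ with $(D,H)=0$. By the above, $(D^2)=0$. The Hodge index theorem gives $D=0$. The last assertion is the case $n=1$.
\end{proof}

\begin{lem}\label{lem:semirigid}
An object $F\in\D(X)$ with $e(F)=2$ is a shifted semi-stable sheaf.
\end{lem}

\begin{proof}
Each HN factor has $e\ge2$ by Lemma~\ref{lem:trace}. So there is only one, by Lemma~\ref{lem:mukai}~(1).
\end{proof}

\end{document}
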